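\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
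\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Main Conjecture for symmetric powers]{A short proof of the
Main Conjecture for symmetric powers of CM modular forms at
nonordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11F67}
\keywords{Main Conjectures, CM modular forms, symmetric powers,
elliptic units, class number formula}

\begin{abstract}
Harron and Pottharst showed that the admissible $p$-adic $L$-functions
of the symmetric powers of a CM newform, at an odd prime inert in the
CM field, generate the characteristic ideals of the finite-slope
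Selmer modules.  We give a short proof of this theorem and of its key
ingredient, the equality in Rubin's Main Conjecture at inert primes.
The Euler system divisibility becomes an equality once a single index
of $S$-units has been computed in a single extension of degree $p$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a newform with complex multiplication by $K$, and let $p$
be an odd prime that is inert in $K$ and prime to the level.  Harron
and Lei \cite{HL} attached admissible $p$-adic $L$-functions to the
symmetric powers of $f$, and Harron and Pottharst \cite{HP} proved a
Main Conjecture relating them to finite-slope Selmer modules.  One
divisibility comes from the Euler system of elliptic units, through
the work of Rubin \cite{R,R2} and Kato \cite{K}.  The issue is to
extract the other from the class number formula, which Rubin did not
do for characters trivial on the decomposition group at $p$.  Harron
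and Pottharst measure the failure of control by derived base change,
compare $\mu$- and $\lambda$-invariants, and remove a last possible
factor by varying the $\Z_p$-extension.  Johnson-Leung and Kings
\cite{JLK}, following Huber and Kings \cite{HK}, prove the
two-variable equality for all characters by reducing it to the
Tamagawa number conjecture for number fields.  Their reduction uses
determinants of perfect complexes, the invariance of that conjecture
under isogeny, and a comparison of lattices under Artin--Verdier
duality.  Burungale and Tian \cite{BT} deduce from it Kato's Main
Conjecture for CM forms, with $p$ inverted.

The proof given here needs neither Iwasawa invariants nor the Tamagawa
number formalism.  We use one imprimitive elliptic unit for all
characters at once, so that the defect in the Main Conjecture is the
Euler characteristic of an exact functor of the coefficient module.
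For a suitable extension $F'/F$ of degree $p$ we evaluate this functor
on the group ring of $\Gal(F'/K)$ modulo the norm from $F'$ to $F$.
The defect is then read off from the index of the elliptic units in
the $S$-units of $F'$ modulo those of $F$, and this index is a group
determinant.  Exactness carries the result to each character, up to
two variables, and down again to any $\Z_p$-extension and to the
cyclotomic deformation of $f$.

Only the proof is new.  In particular we impose no condition on the
nebentypus, but this generality also follows from \cite{JLK,BT}.  The
idea of testing the divisibility at ramified characters of finite
order, all taken together, is from \cite{HK,JLK}, and class number
formulas of consecutive layers are compared already in
\cite[\S III.2]{dS}.  Like \cite{HP}, we take as known Rubin's Euler
system bound, Kato's theorems on zeta elements, the local theory of
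the big logarithm, and the theorem of Mazur and Wiles.

The first section recalls the objects of \cite{HL,HP} and derives the
Main Conjecture for $f$ and its symmetric powers from
Theorem~\ref{T:main}.  The second section, which can be read on its
own, proves Theorem~\ref{T:main} and deduces the equality in Rubin's
formulation.

\section{Symmetric powers of CM newforms}

\subsection{Notations and hypotheses}

Fix an odd prime $p$ and embeddings of $\overline\Q$ into $\mathbb C$
and $\overline\Q_p$.  Let $E/\Q_p$ be a sufficiently large finite
extension, with integers $\cO$.  Put $k_\infty=\Q(\mu_{p^\infty})$ and
$G_\infty=\Gal(k_\infty/\Q)$, and let $\chi$ be the cyclotomic
character.  Let $\Lambda=\cO[\![G_\infty]\!]$, and let $\cH$ be the
algebra of $E$-valued locally analytic distributions on $G_\infty$.
It is faithfully flat over $\Lambda[1/p]$, and its torsion
coadmissible modules have characteristic ideals, compatibly with this
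base change.  The automorphisms $\iota$ and $\Tw_n$ of $\cH$ are given
on $G_\infty$ by $\sigma\mapsto\sigma^{-1}$ and
$\sigma\mapsto\chi(\sigma)^n\sigma$.

Let $K$ be an imaginary quadratic field in which $p$ is inert, and $f$
a newform with CM by $K$, of weight $k\geq2$, level $N$ prime to $p$,
and character $\epsilon$.  The dual of Deligne's representation is
$V_f=\Ind_K^\Q\psi$ for a character $\psi\colon G_K\to\cO^\times$,
which comes from a Hecke character whose conductor $\ff$ divides $N$.
For a root $\alpha$ of the Hecke polynomial $x^2+\epsilon(p)p^{k-1}$,
let $L_{f,\alpha}\in\cH$ be the $p$-adic $L$-function of
\cite[Theorem~4.2]{HL}.  Its value at $\theta\chi^j$, for $\theta$ of
finite order and $1\leq j\leq k-1$, is an explicit multiple of
$L(f,\theta^{-1},j)$.  It is not a zero divisor, by the nonvanishing
theorems recalled in \cite[Theorem~13.5]{K}.

For $m\geq1$ put $r=\lfloor m/2\rfloor$ and
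$V_m=\Sym^mV_f\otimes(\det V_f)^{-r}$.  By \cite[Proposition~3.4]{HL},
$V_m$ is the direct sum of the representations $V_{f_i}(-n_i)$ for
$0\leq i<m/2$ and, if $m$ is even, of $\epsilon_K^r$.  Here
$n_i=(r-i)(k-1)$, each $f_i$ is a newform of weight at least $2$ and
level prime to $p$ with CM by $K$, and $\epsilon_K$ is the quadratic
character of $K$.  For $\theta=\epsilon_K^r$, let
$\Sel_{k_\infty}(A_\theta^*)^\vee$ and $\wt L_\theta$ be the dual
Selmer group and the regularized Kubota--Leopoldt function of
\cite[\S5]{HL}.  The theorem of Mazur and Wiles \cite{MW}, in the form
of \cite[Theorem~5.5]{HL}, says that this module is torsion and
\begin{equation}\label{E:MW}
\chr\Sel_{k_\infty}(A_\theta^*)^\vee[1/p]=(\Tw_1\wt L_\theta).
\end{equation}

\subsection{Selmer complexes of finite slope}

We recall the definitions from \cite{P,HP}.  Let $V$ be an $E$-linear
representation of $G_\Q$, finitely ramified and crystalline at $p$.
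Its Iwasawa cohomology is the cohomology of $V\otimes\cH^\iota$, where
$g\in G_\Q$ acts on $\cH^\iota=\cH$ through $g^{-1}\in G_\infty$.
Write $\mathbf R\wt\Gamma_{(p)}(V)$ for the Selmer complex of
$V\otimes\cH^\iota$ with the unramified conditions away from $p$ and
no condition at $p$.  A $\varphi$-stable subspace $F$ of the
contravariant module $\D_\cris(V)$ determines a quotient $D_F^-$ of
the $(\varphi,G_\infty)$-module of $V$, with $\D_\cris(D_F^-)=F$.  The
finite-slope Selmer complex is defined by the exact triangle
\begin{equation}\label{E:triangle}
\mathbf R\wt\Gamma_F(V)\to\mathbf R\wt\Gamma_{(p)}(V)
\xrightarrow{\loc}\mathbf R\Gamma_\Iw(\Q_p,D_F^-).
\end{equation}
The cohomology groups $\wt H^i_F(V)$, $\wt H^i_{(p)}(V)$ and
$H^i_\Iw(D_F^-)$ of these complexes are coadmissible $\cH$-modules.

We use the same letter for $F$ and its Tate twists.  If $e_n$ is a
basis of $\Z_p(n)$, then $v\otimes\lambda\mapsto
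ve_n\otimes\Tw_{-n}\lambda$ is a Galois-equivariant bijection
$V\otimes\cH^\iota\to V(n)\otimes\cH^\iota$.  Twisting by $n$ is thus
$\Tw_{-n}$-semilinear on Iwasawa cohomology, and
\begin{equation}\label{E:twist}
\chr\wt H^2_F(V(n))=\Tw_{-n}\chr\wt H^2_F(V).
\end{equation}

\subsection{The Main Conjecture for $V_f$ and $V_m$}

Let $F_\alpha\subset\D_\cris(V_f)$ be the line on which
$\varphi=\alpha$.

\begin{theorem}\label{T:f}
The $\cH$-module $\wt H^2_{F_\alpha}(V_f)$ is torsion, and
$\chr\wt H^2_{F_\alpha}(V_f)=(\Tw_1L_{f,\alpha})$.
\end{theorem}

\begin{proof}
Abbreviate $\wt H^i_{(p)}=\wt H^i_{(p)}(V_f)$ and
$D^-=D^-_{F_\alpha}$.  Let $z_f\in\wt H^1_{(p)}$ be Kato's zeta
element for the complex conjugate form, twisted by $k-1$ and formed
with a Betti class whose two signed components are nonzero.  We use
the following known results.
\begin{enumerate}
\item[(i)] The module $\wt H^1_{(p)}$ is free of rank one, and
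$\wt H^2_{(p)}$ is torsion \cite[Theorem~12.4]{K}.
\item[(ii)] Since $D^-$ has rank one, Hodge--Tate weight $0$ and
covariant Frobenius eigenvalue $\alpha^{-1}$ of negative valuation,
$H^2_\Iw(D^-)=0$, and the kernel and cokernel of the big logarithm
$\Log\colon H^1_\Iw(D^-)\to\cH$ are torsion with the same
characteristic ideal \cite[Theorem~3.21 and \S3.5]{Nak}.
\item[(iii)] Up to a unit, $\Log(\loc z_f)=\Tw_1L_{f,\alpha}$.  This
is \cite[Theorem~16.6(2)]{K}, where $L_{f,\alpha}$ itself is obtained
from the twist of $z_f$ to $V_f(1)$.
\end{enumerate}
The first step is the argument of \cite[\S5]{P2}.  By (i) and (iii)
the map $\loc$ is injective on $\wt H^1_{(p)}$, so \eqref{E:triangle}
gives an exact sequence
\[
0\to\wt H^1_{(p)}/\cH z_f\to H^1_\Iw(D^-)/\cH\loc z_f
\to\wt H^2_{F_\alpha}(V_f)\to\wt H^2_{(p)}\to0.
\]
By (ii) and (iii) the second term is torsion, with characteristic
ideal $(\Tw_1L_{f,\alpha})$.  All four terms are therefore torsion,
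and it suffices to show that
\begin{equation}\label{E:kato}
\chr(\wt H^1_{(p)}/\cH z_f)=\chr\wt H^2_{(p)}.
\end{equation}

We apply \S\ref{S:K}, with its notation, to the conductor $\ff$.  Make
$\Lambda$ an $R$-algebra by sending $g\in\cG$ to
$\chi(g)\psi(g)^{-1}$ times its image in $G_\infty$.  As $\cG$ maps
onto $G_\infty$, each of the $p-1$ factors $B\cong\cO[\![T]\!]$ of
$\Lambda$ is a specialization.  Shapiro's lemma gives
\[
\wt H^i_{(p)}\cong H^i(\Lambda)\otimes_\Lambda\cH.
\]
Indeed, at a prime dividing $\ff$ inertia acts by a nontrivial
character of finite order, so the local cohomology vanishes once $p$
is inverted.  At the other primes of $K$ dividing $N$, imposing the
unramified condition amounts to deleting the prime from the
ramification set \cite[Proposition~7.8.8]{N}.

Kato's comparison of zeta elements with elliptic units
\cite[(15.16.1)]{K} says that $z$ corresponds to $tz_f$ under this
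isomorphism, up to a unit.  (Of the two conjugate choices of $\psi$,
we take the one used there.)  The image of $t$ in each $B$ is nonzero,
because $\sigma_\fa$ has infinite order in $G_\infty$.  Hence each $B$
is nondegenerate, by (i) and (iii).  Theorem~\ref{T:main} now gives
$\chr(\wt H^1_{(p)}/\cH tz_f)=t\chr\wt H^2_{(p)}$, and we cancel $t$
to obtain \eqref{E:kato}.
\end{proof}

\begin{definition}[{\cite[Definition~7.2]{HP}}]
Let $\ft=(\ft_i)_{0\leq i<m/2}$ be a choice of one root of the Hecke
polynomial at $p$ of each $f_i$.  The module
$\Sel^\ft_{k_\infty}(V_m^*)^\vee$ is the direct sum of the modules
$\wt H^2_{F_{\ft_i}}(V_{f_i}(-n_i))^\iota$ and, if $m$ is even, of
$\Sel_{k_\infty}(A^*_{\epsilon_K^r})^\vee[1/p]$.  The superscript
means that $\cH$ acts through $\iota$.
\end{definition}

\begin{theorem}\label{T:sym}
For every $m\geq1$ and every $\ft$, the $\cH$-module
$\Sel^\ft_{k_\infty}(V_m^*)^\vee$ is torsion, and its characteristic
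ideal is generated by the twisted admissible $p$-adic $L$-function
\[
\iota\Bigl(\prod_{0\leq i<m/2}\Tw_{n_i+1}L_{f_i,\ft_i}\Bigr)\cdot
\begin{cases}
\Tw_1\wt L_{\epsilon_K^r}&m\text{ even},\\
1&m\text{ odd}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Theorem~\ref{T:f} and \eqref{E:twist} account for the summands
attached to the $f_i$, and \eqref{E:MW} for the remaining one.
\end{proof}

\begin{remark}
These are Theorems~7.1 and~7.4 of \cite{HP}, apart from one sign of
normalization.  The shift from $V_f(1)$ to $V_f$ is printed there as
$\Tw_{-1}$, so that $\Tw_{-1}L_{f,\alpha}$ and $\Tw_{n_i-1}$ appear in
place of $\Tw_1L_{f,\alpha}$ and $\Tw_{n_i+1}$.  With $\Tw_n$ defined
as above, \eqref{E:twist} dictates our sign.  For instance, the
central point of an elliptic curve is the trivial character for
$\wt H^2_{F_\alpha}(V_f)$, and it is $\chi$ for $L_{f,\alpha}$.
\end{remark}

\section{The Main Conjecture for the CM field}\label{S:K}

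The Euler system bound says that a certain quotient of characteristic
power series is integral.  It is a unit as soon as one of its values
is a unit, so we may stay away from the characters at which control
fails.  We shall compute a product of such values with the class
number formula.

Let $K$ be an imaginary quadratic field, $p$ an odd prime inert in
$K$, and $\cO$ the ring of integers of a finite extension $E/\Q_p$.
Write $K(\fm)$ for the ray class field of modulus $\fm$, $\sigma_\fa$
for the Artin symbol of $\fa$, and $\chi$ for the cyclotomic
character.  Fix a nonzero ideal $\ff$ prime to $p$, let $S$ be the set
of primes dividing $\ff p$, and put
\[
\cG=\Gal(K(\ff p^\infty)/K)=\Delta\times\Gamma,\qquad
R=\cO[\![\cG]\!],
\]
with $\Gamma\cong\Z_p^2$ and $\Delta$ finite.  We allow $p$ to divide
$\#\Delta$.

For a finitely generated $R$-module $M$, let $C^\bullet(M)$ be the
complex of continuous cochains of $G_{K,S}$ with values in $M$, where
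$g$ acts as $\chi(g)g^{-1}\in R$.  Its cohomology groups $H^i(M)$ are
finitely generated over $R$ and vanish for $i>2$.  Let
$F\subset K(\ff p^\infty)$ be finite over $K$, with group of $S$-units
$U_F$, $S$-class group $\mathrm{Cl}_F$ of order $h_F$, and set $S_F$
of primes above $S$.  By Shapiro's lemma,
$H^i_F:=H^i(\cO[\Gal(F/K)])$ equals $H^i(G_{F,S},\cO(1))$.  Kummer
theory and class field theory give
\begin{equation}\label{E:kummer}
H^0_F=0,\qquad H^1_F=U_F\otimes\cO,\qquad
0\to\mathrm{Cl}_F\otimes\cO\to H^2_F\xrightarrow{\mathrm{inv}}
\cO[S_F]\to\cO\to0.
\end{equation}

Suppose that $\cO_K^\times$ injects into $(\cO_K/\fm)^\times$, as it
does when $p\mid\fm$, and that $\fa\neq(1)$ is prime to $6\fm$.  Let
$z_{\fa,\fm}\in K(\fm)^\times$ be the elliptic unit of
\cite[\S15.5]{K}; it is a unit away from $\fm$.  Put
$t_\fa=\Nm\fa-\sigma_\fa$, and write Galois actions additively.  The
three standard properties below are collected in \cite[\S3.2]{JLK}.
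For $p\mid\fm$ and a prime $\fq\nmid\fa$,
\begin{gather}
t_\fb z_{\fa,\fm}=t_\fa z_{\fb,\fm},\label{E:ab}\\
\Nm_{K(\fm\fq)/K(\fm)}z_{\fa,\fm\fq}=
\begin{cases}
z_{\fa,\fm}&\fq\mid\fm,\\
(1-\sigma_\fq^{-1})z_{\fa,\fm}&\fq\nmid\fm.
\end{cases}\label{E:norm}
\end{gather}
Thus the $z_{\fa,\ff p^n}$ define a class $z_\fa\in H^1(R)$, with a
component $z_{\fa,F}\in U_F$ for each $F$ as above.  We fix one $\fa$
and write $z$, $z_F$, $t$ for $z_\fa$, $z_{\fa,F}$, $t_\fa$.
Kronecker's limit formula states that, for a character $\theta\neq1$
of $\Gal(F/K)$,
\begin{equation}\label{E:kronecker}
\sum_\sigma\theta(\sigma)\log\|\sigma z_F\|\doteq
\theta^{-1}(t)\,L_S'(\theta,0).
\end{equation}
Here $\|\cdot\|$ is the normalized complex absolute value, $L_S$ omits
the Euler factors at $S$, and $\doteq$ is equality up to sign and a
power of $2$.  Complex and $p$-adic characters of finite order are
identified by fixed embeddings of $\overline\Q$.

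Choose a cocycle $\tilde z$ representing $z$, and let $Q^i(M)$ be the
cohomology of the complex
\[
C^0(M)\oplus M\xrightarrow{(c,m)\mapsto dc+\tilde zm}C^1(M)
\to C^2(M)\to\cdots.
\]
Then $Q^1(M)=H^1(M)/zM$ and $Q^2(M)=H^2(M)$.  The module
$Q^0(M)\subset M\oplus M$ is an extension of
$\ker(z\colon M\to H^1(M))$ by $H^0(M)$, and $t$ kills $H^0(M)$.  The
complex is an exact functor of $M$, so \emph{every short exact
sequence of $R$-modules gives a long exact sequence of the $Q^i$}.

A \emph{specialization} is a quotient $B$ of the $\cO$-algebra $R$
that is a power series ring over $\cO$ in $0$, $1$ or $2$ variables.
For example, a character $\theta\colon\cG\to\cO^\times$ gives
$\cO_\theta=\cO$, and a character $\eta\colon\Delta\to\cO^\times$
gives $B_\eta=\cO[\![\Gamma]\!]$.  Every specialization is a quotient
of some $B_\eta$.  We call $B$ \emph{nondegenerate} if all the
$Q^i(B)$ are torsion over $B$.  In that case $Q^0(B)=0$, and we define
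the fractional ideal
\[
e(B)=\chr_BQ^1(B)\cdot\chr_BQ^2(B)^{-1}.
\]
The same formula over $\cO$ defines $e(M)$ when $M$ is finite free
over $\cO$ and all the $Q^i(M)$ are finite.  It is multiplicative in
short exact sequences of such modules.

\begin{theorem}\label{T:main}
For every nondegenerate specialization $B$ one has $e(B)=tB$, that is,
\[
\chr_B\bigl(H^1(B)/Bz\bigr)=t\cdot\chr_BH^2(B).
\]
\end{theorem}

We need three lemmas.  The first is the usual descent of
characteristic ideals; compare \cite[Lemma~14.15]{K}.

\begin{lemma}\label{L:descent}
Let $B'$ be a nondegenerate specialization that is a quotient of a
specialization $B$.  Then $B$ is nondegenerate, and if $e(B)=bB$ with
$b\in B$, then $e(B')=bB'$.
\end{lemma}

\begin{proof}
Removing one variable at a time, we may assume $B'=B/xB$ with
$x\neq0$.  There are exact sequences
\[
0\to Q^i(B)/x\to Q^i(B')\to Q^{i+1}(B)[x]\to0.
\]
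By Nakayama's lemma the $Q^i(B)$ vanish at the prime $(x)$, so $B$ is
nondegenerate.  Any finitely generated $B$-module $Y$ with $Y_{(x)}=0$
satisfies
\[
\chr_{B'}(Y/x)\cdot\chr_{B'}(Y[x])^{-1}=(\chr_BY)B'.
\]
To see this, note that both sides are multiplicative, so we may take
$Y=B/\mathfrak p$ with $\mathfrak p$ prime.  The formula is clear if
$\mathfrak p$ is principal.  Otherwise $Y$ has finite length at each
height one prime of $B'$, and both sides are trivial.  Apply the
formula to the $Q^i(B)$ and take the alternating product.
\end{proof}

The second lemma is Rubin's divisibility, with the Euler factors at
$S$ put back.

\begin{lemma}\label{L:euler}
If $B=B_\eta$ is nondegenerate, then $e(B)\subseteq tB$.
\end{lemma}

\begin{proof}
Extend $\eta$ to $\cG$ trivially on $\Gamma$, and let $\fg\mid\ff$ be
the prime-to-$p$ part of its conductor.  By \eqref{E:norm} and
\cite[Proposition~II.4.2]{R3}, the elliptic units give an Euler system
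for $\cO(1)\otimes\eta^{-1}$.  Its class $c\in H^1(B)$ over the
$\Z_p^2$-extension is the image of $(z_{\fa,\fg p^n})_n$, so
\[
z=Pc,\qquad P=\prod_{v\mid\ff,\ v\nmid\fg}(1-\sigma_v^{-1}).
\]
By \cite[Theorem~II.3.3]{R3}, the characteristic ideal of the dual of
the strict Selmer group of $(E/\cO)\otimes\eta$ over this extension
divides $\phi(c)$ for every linear form $\phi\colon H^1(B)\to B$.
(The hypothesis of that theorem holds with $\tau=1$ for every
representation of rank one.)  By Poitou--Tate duality, this dual
Selmer group surjects onto the kernel of
$H^2(B)\to\bigoplus_{v\in S}H^2(K_v,B)$.  As $H^1(B)$ has rank one,
the characteristic ideal of that kernel divides $\chr(H^1(B)/Bc)$.

By local duality, $H^2(K_v,B)$ is the quotient of $B$ by the elements
$g-1$ with $g$ in the decomposition group $\cG_v$.  It is pseudo-null
for $v=p$, because $\cG_p$ is open.  It is pseudo-null for $v\mid\fg$,
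being killed by a nonzero constant $\eta(g)-1$ and by some $\gamma-1$
with $1\neq\gamma\in\Gamma$.  For the other $v\in S$ it is
$B/(1-\sigma_v^{-1})$.  Hence $\chr H^2(B)$ divides
$P\chr(H^1(B)/Bc)=\chr(H^1(B)/Bz)$.

So $e(B)$ is integral for every choice of $\fa$, while
$t_\fa^{-1}e(B)$ is independent of $\fa$ by \eqref{E:ab}.  By
Chebotarev's theorem, the ideal generated by the
$t_\fa=\chi(\sigma_\fa)-\sigma_\fa$ contains $\chi(\gamma)-\gamma$ for
all $\gamma\in\Gamma$.  The $t_\fa$ therefore have no common factor in
$B$, and $t^{-1}e(B)$ is integral.
\end{proof}

The third lemma is where the class number formula enters.

\begin{lemma}\label{L:index}
\textup{(a)} If $\theta\colon\cG\to\cO^\times$ has finite order and is
nontrivial on $\cG_v$ for all $v\in S$, then $\cO_\theta$ is
nondegenerate.

\textup{(b)} Let $F\subset F'$ be finite subextensions of
$K(\ff p^\infty)/K$ such that $[F':F]=p$ and no prime of $S_F$ splits
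in $F'$.  Let $\Theta$ be the set of characters of $G=\Gal(F'/K)$ that
are nontrivial on $\Gal(F'/F)$, and suppose they take values in $\cO$.
Then \textup{(a)} applies to every $\theta\in\Theta$, and
\[
\prod_{\theta\in\Theta}e(\cO_\theta)=
\prod_{\theta\in\Theta}\theta(t)\,\cO.
\]
\end{lemma}

\begin{proof}
(a) If $\theta$ factors through $\Gal(F/K)$, then
$H^i(\cO_\theta)[1/p]$ is the $\theta$-part of $H^i_F[1/p]$.  By
\eqref{E:kummer} and the $S$-unit theorem, its dimension is $0,1,0$
for $i=0,1,2$.  The hypothesis also gives $L_S'(\theta^{-1},0)\neq0$,
so $z_F$ has nonzero $\theta$-part by \eqref{E:kronecker}.

(b) The decomposition group in $G$ of each $v\in S$ contains
$\Gal(F'/F)$, so (a) applies.  Let $\nu\in\Z[G]$ be the sum of the
elements of $\Gal(F'/F)$, and put $M=\cO[G]/\nu$.  Then $M[1/p]$ is
the sum of the characters in $\Theta$.  Intersecting $M$ with a
$G$-stable complete flag gives a filtration with graded pieces
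$\cO_\theta$, whence $\prod_\theta e(\cO_\theta)=e(M)$.

The sequence $0\to\cO[\Gal(F/K)]\xrightarrow{\nu}\cO[G]\to M\to0$
yields
\[
0\to(U_{F'}/U_F)\otimes\cO\to H^1(M)\to H^2_F
\xrightarrow{\res}H^2_{F'}\to H^2(M)\to0.
\]
Put $s=\#S_F=\#S_{F'}$.  Restriction multiplies each local invariant
by $p$, so by \eqref{E:kummer} the ideal
$\chr(\coker\res)\chr(\ker\res)^{-1}$ is generated by
$p^{s-1}h_{F'}/h_F$.  Let $Z\subset U_{F'}/U_F$ be the subgroup
generated by the conjugates of $z_{F'}$, so that $zM=Z\otimes\cO$.  It
remains to show that
\begin{equation}\label{E:index}
[U_{F'}/U_F:Z]\doteq p^{s-1}\frac{h_{F'}}{h_F}
\prod_{\theta\in\Theta}\theta(t).
\end{equation}

Given finitely generated abelian groups $X$ and $U$ and an isomorphism
$U\otimes\R\cong X\otimes\R$, let $(X:U)$ be the covolume of $U$
relative to that of $X$, multiplied by
$\#X_{\mathrm{tors}}/\#U_{\mathrm{tors}}$.  This generalized index is
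multiplicative in short exact sequences.  Let $X_F$ be the group of
formal integer combinations, with coefficient sum zero, of the places
of $F$ above $S\cup\{\infty\}$.  Identify $U_F\otimes\R$ with
$X_F\otimes\R$ by $u\mapsto\sum_v\log\|u\|_v\,v$.  The class number
formula \cite[\S I.2]{T} says that the leading coefficient of
$\zeta_{F,S}$ at $0$ is $-h_F\,(X_F:U_F)$.  The inclusion
$U_F\subset U_{F'}$ corresponds to the embedding $X_F\to X_{F'}$ given
by $v\mapsto\sum_{w\mid v}[F'_w:F_v]\,w$.  Put $X=X_{F'}/X_F$.
Dividing the formula for $F'$ by the one for $F$, we get
\begin{equation}\label{E:XU}
(X:U_{F'}/U_F)=\frac{h_F}{h_{F'}}\prod_{\theta\in\Theta}L_S'(\theta,0).
\end{equation}

The infinite places of $F'$ form a $G$-torsor, and projection onto
them gives a surjection $X\to\Z[G]/\nu$.  Reducing the coefficients of
the finite places modulo $p$ identifies its kernel with the vectors of
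sum zero in $(\Z/p)^s$, a group of order $p^{s-1}$.  The composite
\[
\Z[G]/\nu\xrightarrow{\ z_{F'}\ }Z\to X\otimes\R=\R[G]/\nu
\]
is multiplication by $\sum_\sigma\log\|\sigma z_{F'}\|\,\sigma^{-1}$.
Its eigenvalues are the nonzero numbers \eqref{E:kronecker} for
$\theta\in\Theta$, and $\Theta$ is stable under inversion.  Hence
$Z\cong\Z[G]/\nu$ and
\begin{equation}\label{E:XZ}
(X:Z)\doteq p^{s-1}\prod_{\theta\in\Theta}\theta(t)\,L_S'(\theta,0).
\end{equation}
The quotient of \eqref{E:XZ} by \eqref{E:XU} is \eqref{E:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $F\subset F'$ be the layers of degrees $p^{n-1}$ and $p^n$ in the
cyclotomic $\Z_p$-extension of the fixed field of $\Gamma$.  Every
finite prime is finitely decomposed in this tower, so for large $n$ no
prime of $S_F$ splits in $F'$.  Enlarging $\cO$ does not affect the
statement, so we may apply Lemma~\ref{L:index}(b).  Here
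$G=\Delta\times\Z/p^n$, and $\Theta$ consists of the products
$\eta\rho$, where $\eta$ is any character of $\Delta$ and $\rho$ is a
faithful character of $\Z/p^n$.

As $\cO_{\eta\rho}$ is a quotient of $B_\eta$, every $B_\eta$ is
nondegenerate by Lemma~\ref{L:descent}.  Lemma~\ref{L:euler} gives
$e(B_\eta)=(tu_\eta)$ with $u_\eta\in B_\eta$, and then
$e(\cO_\theta)=(\theta(t)\rho(u_\eta))$ for $\theta=\eta\rho$, by
Lemma~\ref{L:descent} again.  Lemma~\ref{L:index}(b) now says that the
product of the elements $\rho(u_\eta)\in\cO$ is a unit.  So each of
them is a unit, and since $B_\eta$ is local, so is $u_\eta$.  This
proves the theorem for the $B_\eta$, and Lemma~\ref{L:descent} extends
it to their nondegenerate quotients.
\end{proof}

We finish by translating the result into the language of \cite{R}.
This gives \cite[Theorem~8.2]{HP}, and is not needed for the first
section.  Let $K_0/K$ be a finite abelian extension of degree prime to
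$p$, and let $K_\infty\supset K_0$ be abelian over $K$ with
$\Gal(K_\infty/K_0)\cong\Z_p^d$, where $d=1$ or $2$.  For a finite
subextension $F$ of $K_\infty/K_0$, let $A(F)$, $\sE(F)$ and $\sC(F)$
be the class group, the units and the elliptic units of $F$, each
tensored with $\Z_p$.  As in \cite[\S1]{R}, $\sC(F)$ is generated by
the roots of unity in $F$ and the elements
\[
(\sigma-1)\Nm_{FK(\fm)/F}\,z_{\fa,\fm},\qquad\sigma\in\Gal(F/K),
\]
for all $\fa$ and $\fm$ for which $z_{\fa,\fm}$ was defined.  For
$F=K_\infty$ we take inverse limits under the norm maps.

\begin{theorem}\label{T:rubin}
The modules $A(K_\infty)$ and $\sE(K_\infty)/\sC(K_\infty)$ are
torsion over $\Z_p[\![\Gal(K_\infty/K)]\!]$, and
\[
\chr A(K_\infty)=\chr\bigl(\sE(K_\infty)/\sC(K_\infty)\bigr).
\]
\end{theorem}

\begin{proof}
Extend scalars to a large enough $\cO$, and fix a character $\eta$ of
the direct factor $\Gal(K_0/K)$ of $\Gal(K_\infty/K)$.  Let $A$,
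$\sE$, $\sC$ and $B$ be the $\eta$-parts of $A(K_\infty)$,
$\sE(K_\infty)$, $\sC(K_\infty)$ and the Iwasawa algebra.  Take for
$\ff$ the prime-to-$p$ part of the conductor of $\eta$; then $B$ is a
specialization.  For $F$ as above, the subfield $F_\eta$ fixed by
$\ker\eta$ lies in $K(\ff p^\infty)$.  Since $[F:F_\eta]$ is prime to
$p$, we may compute $\eta$-parts of units and class groups in
$F_\eta$, and $H^i(B)$ is the inverse limit of the $\eta$-parts of the
$H^i_{F_\eta}$.

The inertia group at $p$ is open in $\Gal(K_\infty/K)$, because $K$
has finite class number.  So this Galois group has a character $\rho$
of $p$-power order that is ramified at $p$.  Then $\eta\rho$ is
ramified at every prime of $S$, and $B$ is nondegenerate by
Lemmas~\ref{L:index}(a) and~\ref{L:descent}.

Let $I\subseteq B$ be the image of the augmentation ideal, and let
$\mu\subseteq H^1(B)$ be the $\eta$-part of the inverse limit of the
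roots of unity.  We claim that
\begin{equation}\label{E:C}
\sC=\mu+\sum_\fa Iz_\fa.
\end{equation}
The element $\Nm_{FK(\fm)/F}z_{\fa,\fm}$ lies in $F\cap K(\fm)$, so
its $\eta$-part vanishes unless the conductor of $\eta$ divides $\fm$.
Assume that it does, and let $p^j$ be the $p$-part of $\fm$.  If
$j\geq1$, then $F_\eta\cap K(\fm)\subseteq K(\ff p^j)$, and
\eqref{E:norm} shows that this $\eta$-part is a $B$-multiple of that
of $z_{\fa,F_\eta}$.  It is a unit multiple when $\fm=\ff p^j$ with
$j$ large.  If $j=0$, the element lies in the largest subextension of
$K_\infty/K$ unramified at $p$, which is a fixed number field.  Far up
the tower the norm maps multiply such elements by arbitrarily high
powers of $p$, so they contribute nothing to the limit.  The claim
follows by compactness.

Let $J\subseteq B$ be the ideal generated by the $t_\fa$, or
equivalently by all $\chi(g)-g$; thus $B/J$ is a quotient of $\cO$.
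For $x\neq0$ in $B$ we have $H^1(B)[x]\cong H^0(B/x)=(B/x)[J]$.  If
$B/J$ is pseudo-null, it follows that $H^1(B)$ is torsion free and
$\mu=0$.  Otherwise $d=1$ and $B/J=\cO(1)$, so $K_\infty$ contains
$\mu_{p^\infty}$, and both $\mu$ and the torsion submodule of $H^1(B)$
are isomorphic to $B/J$.  In either case $\mu$ has finite index in the
torsion submodule, and $\chr\mu=\chr(B/J)$.  Modulo torsion, the
$z_\fa$ generate $t^{-1}Jz$, by \eqref{E:ab}.  Therefore \eqref{E:C}
and Theorem~\ref{T:main} give
\begin{equation}\label{E:HC}
\chr\bigl(H^1(B)/\sC\bigr)
=\frac{\chr(H^1(B)/Bz)\,\chr(B/IJ)}{t\,\chr\mu}
=\chr H^2(B)\cdot\chr(B/I).
\end{equation}

Finally, splice \eqref{E:kummer} with the valuation sequence relating
units and class groups to $S$-units and $S$-class groups, take
$\eta$-parts, and pass to the limit.  The result is an exact sequence
\[
0\to\sE/\sC\to H^1(B)/\sC\to W\to A\to H^2(B)\to W\to B/I\to0,
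\]
in which both terms $W$ are limits of $\eta$-parts of
$\cO[S_{F_\eta}]$.  They are the same module, finitely generated over
$\cO$: the primes dividing $\ff$ do not contribute because $\eta$ is
ramified there, and the primes above $p$ are totally ramified far up
the tower.  All the terms are therefore torsion.  Taking the
alternating product of their characteristic ideals and using
\eqref{E:HC}, we find $\chr(\sE/\sC)=\chr A$.
\end{proof}

\end{document}
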